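\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm,enumerate,geometry,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\usepackage{setspace}
\allowdisplaybreaks

\begin{document}
\onehalfspace

\title{Acyclic separators and forest cutsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\vspace{-15mm}

\begin{abstract}
We prove that every digraph of order $n\geq 3$ with fewer than $3n-3$ arcs
has a separator that induces an acyclic subdigraph.
This is best possible and settles a conjecture of Hartel and Rautenbach.
For undirected graphs, Kaneko conjectured that having fewer than $3n-6$ edges
forces a cutset that induces a forest.
We obtain such a cutset for fewer than $\frac{8}{3}n-5$ edges,
where the previous bound was $\frac{19}{8}n-\frac{7}{2}$,
and we show that Kaneko's bound suffices
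if each component of the cutset is allowed to contain one cycle.\\[3mm]
{\bf Keywords:} Acyclic separator; forest cut; fragile graph
\end{abstract}

\section{Introduction}

By a theorem of Chen and Yu \cite{chyu},
a graph of order $n$ with fewer than $2n-3$ edges
can be disconnected by deleting an independent set.
Several variants of this result have been studied,
in which the cutset is required to have
small maximum degree \cite{beraraso},
small degeneracy \cite{bo,botler,chrara,harara}, or
small chromatic number \cite{au,bo},
but few exact thresholds are known.
Following a suggestion of Kriesell,
Hartel and Rautenbach \cite{hara} recently turned to digraphs
and asked for separators without directed cycles.
We determine the exact threshold for their problem,
and we improve the known bounds for its undirected counterpart.

All graphs and digraphs in this paper are finite
and have neither loops nor parallel edges or arcs.
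Cycles in digraphs are directed,
and two opposite arcs form a $2$-cycle.
A set $S$ of vertices of a digraph $D$ is {\it cyclic} if $D[S]$ contains a cycle,
and {\it acyclic} otherwise.
It is a {\it separator} if $D-S$ is not strongly connected,
that is, if $V(D)\setminus S$ can be split into non-empty sets $A$ and $B$
with no arc from $A$ to $B$.
A set $S$ of vertices of a graph $G$ is a {\it cutset} if $G-S$ is disconnected.
The empty set is allowed in both definitions.

Join one vertex in both directions to all vertices of a directed cycle of order $n-1\geq 2$.
The resulting digraph has $3n-3$ arcs.
Each of its separators contains the special vertex and at least one more vertex,
and is therefore cyclic.
This example led to the following conjecture.

\begin{conjecture}[Hartel and Rautenbach \cite{hara}]\label{conjecture1}
A strongly connected digraph of order $n\geq 3$ without an acyclic separator
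has at least $3n-3$ arcs.
\end{conjecture}

Hartel and Rautenbach considered digraphs
in which all out-neighborhoods and all in-neighborhoods are cyclic.
They proved that such a digraph has at least $\frac{7}{3}n$ arcs
if it is strongly connected and $n\geq 5$,
and at least $\frac{8}{3}n$ arcs
if it is strongly $2$-connected and $n\geq 9$.
Both of these bounds are tight,
so the neighborhoods of single vertices do not suffice to prove the conjecture.

Our main result confirms Conjecture \ref{conjecture1}.
The proofs of this and of the two subsequent theorems form Section \ref{section2}.

\begin{theorem}\label{theorem1}
If $D$ is a digraph of order $n\geq 3$ with fewer than $3n-3$ arcs,
then $D$ has an acyclic separator.
\end{theorem}
By the above example, Theorem \ref{theorem1} is best possible for every $n\geq 3$.

We use an idea that Bessy, Rauch, Rautenbach, and Souza \cite{beraraso}
applied to graphs of bounded maximum degree.
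They start with the neighborhood of a vertex,
repeatedly move vertices having many neighbors within the current cutset
into the component that is cut off,
and control this process by counting edges.
In the proof of Theorem \ref{theorem1},
we let a vertex, and then a whole cycle,
absorb certain neighbors of out-degree $2$.
The remaining out-neighbors still have to form a cyclic set,
and this provides the arcs needed for a discharging argument.
Vertices of out-degree $2$ and discharging are also central in \cite{hara}.

The same idea applies to the undirected problem behind Conjecture \ref{conjecture1}.
It was posed by Kaneko in 2003, see \cite{harara},
and again by Chernyshev, Rauch, and Rautenbach \cite{chrara}.

\begin{conjecture}[Kaneko]\label{conjecture2}
A graph of order $n$ with fewer than $3n-6$ edges has a cutset that induces a forest.
\end{conjecture}

The conclusion was known to hold for fewer than
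$\frac{11n-18}{5}$ edges \cite{chrara},
$\frac{9n-15}{4}$ edges \cite{botler}, and,
for $n\geq 4$, fewer than $\frac{19n-28}{8}$ edges \cite{bo}.
Bogdanov et al.~\cite{bo} also showed, for $n\geq 4$,
that having fewer than $\frac{80n-134}{31}$ edges
forces a cutset that induces a bipartite graph.
We do not prove Conjecture \ref{conjecture2},
but we approach it from two directions.

\begin{theorem}\label{theorem2}
If $G$ is a graph of order $n\geq 3$ with fewer than $\frac{8}{3}n-5$ edges,
then $G$ has a cutset that induces a forest.
\end{theorem}
This improves the bound for forests for $n\geq 6$,
and even the bound for bipartite graphs for $n\geq 8$.
In particular, every graph of maximum degree at most $5$ and order at least $31$
has a cutset that induces a forest.

A {\it pseudoforest} is a graph in which every component contains at most one cycle.

\begin{theorem}\label{theorem3}
If $G$ is a graph of order $n\geq 3$ with fewer than $3n-6$ edges,
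then $G$ has a cutset that induces a pseudoforest.
\end{theorem}
Since pseudoforests are $2$-degenerate,
Theorem \ref{theorem3} improves, for $n\geq 9$,
the bound $\frac{27n-35}{10}$
that Hartel, Rauch, and Rautenbach \cite{harara} obtained for $2$-degenerate cutsets.

For Theorems \ref{theorem2} and \ref{theorem3},
we prescribe some vertices on both sides of the cutset
and show that a sparsity condition allows us to place all the others.
The proof of Theorem \ref{theorem2} combines the moves from \cite{beraraso}
with the potential method of Kostochka and Yancey \cite{koya}.
A related potential function appears in \cite{bo},
and independent cutsets separating two prescribed vertices
were studied by Clinch et al.~\cite{cl}.

\section{Proofs}\label{section2}

We begin with digraphs.
For a set $U$ of vertices of a digraph,
let $N^+(U)$ be the set of vertices outside of $U$ that have an in-neighbor in $U$.

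\begin{proof}[Proof of Theorem~\ref{theorem1}]
Suppose that $D$ is a counterexample of minimum order $n$.
Let $V$ be its vertex set and let $m\leq 3n-4$ be its number of arcs.
If $n=3$, then some arc $(u,v)$ is missing,
and the third vertex forms an acyclic separator.
Hence, $n\geq 4$.
Since $D$ has no acyclic separator,
\begin{eqnarray}\label{e1}
\mbox{\it $N^+(U)$ is cyclic for every non-empty set $U$ with $U\cup N^+(U)\neq V$.}
\end{eqnarray}
In particular, all out-degrees are at least $2$.
A vertex of out-degree $n-1$ would now give $m\geq (n-1)+2(n-1)$,
so there is no such vertex.
By (\ref{e1}), every out-neighborhood is cyclic.
Reversing all arcs yields another counterexample of order $n$,
and so every in-neighborhood is cyclic as well.

Call a vertex {\it low} if its out-degree is $2$.
The two out-neighbors of a low vertex form a $2$-cycle.

\begin{claim}\label{claim1}
Every low vertex $x$ is of one of the following two types.
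\begin{itemize}
\item Type 1: Both out-neighbors of $x$ are in-neighbors of $x$, and neither of them is low.
\item Type 2: The vertex $x$ lies on no $2$-cycle,
and no in-neighbor of $x$ has a common out-neighbor with $x$.
\end{itemize}
\end{claim}
\begin{proof}[Proof of Claim \ref{claim1}]
Let $N^+(x)=\{ a,b\}$.
First, assume that $a,b\in N^-(x)$.
If $a$ is low, then $N^+(\{ x,a\})=\{ b\}$, which contradicts (\ref{e1}) because $n\geq 4$.
By symmetry, $b$ is not low either, and $x$ is of type 1.

Now, assume that $b\not\in N^-(x)$.
Suppose that some in-neighbor of $x$ is also an in-neighbor of $b$.
Let $D'$ arise from $D-x$ by adding all missing arcs $(u,b)$ with $u\in N^-(x)$.
We removed $d^-(x)+2$ arcs and added at most $d^-(x)-1$ arcs,
so $D'$ has at most $m-3\leq 3(n-1)-4$ arcs.
By the choice of $D$, there is a partition of $V(D')$ into sets $A$, $S$, and $B$
such that $A$ and $B$ are non-empty, $D'$ has no arc from $A$ to $B$,
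and $S$ is acyclic in $D'$.
We insert $x$ as follows.
\begin{itemize}
\item If $b\in B$, then no in-neighbor of $x$ lies in $A$, and we add $x$ to $B$.
\item If $a,b\not\in B$, then we add $x$ to $A$.
\item If $a\in B$ and $b\not\in B$, then the arc $(b,a)$ implies $b\in S$, and we add $x$ to $S$.
A cycle in $D[S\cup \{ x\}]$ would have to use arcs $(u,x)$ and $(x,b)$, where $u\neq b$.
Replacing these two arcs with $(u,b)$ would give a cycle in $D'[S]$.
\end{itemize}
In each case, we obtain an acyclic separator of $D$, which is a contradiction.

Hence, no in-neighbor of $x$ is an in-neighbor of $b$.
In view of the arc $(a,b)$, this implies $a\not\in N^-(x)$.
We may therefore repeat the argument with $a$ and $b$ exchanged,
and conclude that $x$ is of type 2.
\end{proof}

Every out-neighbor of a low vertex lies on a $2$-cycle. Therefore,
\begin{eqnarray}\label{e2}
\mbox{\it no vertex of type 2 has a low in-neighbor.}
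\end{eqnarray}
We split the out-neighborhood of each vertex $u$ into three sets.
Let $L_1(u)$ consist of the vertices of type 1 that form a $2$-cycle with $u$,
let $L_2(u)$ consist of the out-neighbors of $u$ of type 2, and let
$$K(u)=N^+(u)\setminus \big(L_1(u)\cup L_2(u)\big).$$
A vertex in $L_1(u)$ has the out-neighbor $u$ and a second out-neighbor,
which is not low and forms a $2$-cycle with $u$. Thus,
\begin{eqnarray}\label{e3}
N^+(x)\subseteq \{ u\}\cup K(u)\quad\mbox{\it for every $x\in L_1(u)$.}
\end{eqnarray}

\begin{claim}\label{claim2}
$K(u)$ is cyclic for every vertex $u$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim2}]
Let $U=\{ u\}\cup L_1(u)$.
By (\ref{e3}), we have $N^+(U)=K(u)\cup L_2(u)$.
Since $d^+(u)<n-1$, it follows from (\ref{e1}) that this set contains a cycle.
If this cycle contained a vertex $x$ of $L_2(u)$,
then the successor of $x$ would be a common out-neighbor of $x$ and its in-neighbor $u$,
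contrary to Claim \ref{claim1}.
Hence, the cycle lies in $K(u)$.
\end{proof}

Call a vertex $u$ {\it rich} if $|K(u)|\geq 3$.

\begin{claim}\label{claim3}
Every cycle of $D$ contains a low vertex or a rich vertex.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim3}]
Suppose not, and let $C:u_1u_2\ldots u_ku_1$ be a shortest cycle
containing neither a low nor a rich vertex.
Indices are taken modulo $k$.
As $u_{i+1}$ is not low, it belongs to $K(u_i)$.
By Claim \ref{claim2}, we have $K(u_i)=\{ u_{i+1},y_i\}$
for some vertex $y_i$ that forms a $2$-cycle with $u_{i+1}$.
Let
$$U=V(C)\cup \bigcup_{i=1}^k L_1(u_i)
\quad\mbox{ and }\quad
Y=\{ y_1,\ldots,y_k\}\setminus U.$$
By (\ref{e3}),
$$N^+(U)\subseteq Y\cup \bigcup_{i=1}^k L_2(u_i).$$
Assume that $y_i\in Y$.
The vertex $y_i$ is an out-neighbor of $u_{i+1}$.
It is not in $L_2(u_{i+1})$ because it lies on a $2$-cycle,
and it is not in $L_1(u_{i+1})\cup \{ u_{i+2}\}$ because it is not in $U$.
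Hence, $y_i=y_{i+1}$.
Going around $C$, we see that either $Y$ is empty,
or $Y$ consists of a single vertex $y=y_1=\cdots=y_k$.

By (\ref{e2}), there is no arc between two vertices of type 2.
Since $|Y|\leq 1$, a cycle in $N^+(U)$ would have to be a $2$-cycle
through a vertex of type 2, which is impossible.
So $N^+(U)$ is acyclic, and (\ref{e1}) yields $V=U\cup N^+(U)$.
Consequently, every vertex in $W=V\setminus (V(C)\cup Y)$
is low and lies in $L_1(u_i)\cup L_2(u_i)$ for some $i$.
The out-degrees of the vertices of $C$ therefore sum to at least $2k+|W|$,
and those of the vertices in $W$ sum to $2|W|$.

If $Y=\{ y\}$, then all vertices of $C$ are out-neighbors of $y$, and
$$m\geq (2k+|W|)+2|W|+k=3n-3,$$
which is a contradiction.
Hence, $Y$ is empty, every vertex outside of $C$ is low, and
$$m\geq (2k+|W|)+2|W|=3n-k.$$
If $y_1\in V(C)$, then $y_1$ and $u_2$ form a $2$-cycle within $V(C)$.
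Otherwise, $y_1$ is of type 1,
and its two out-neighbors, which are not low, form a $2$-cycle within $V(C)$.
In both cases, the choice of $C$ implies $k=2$,
and we obtain the contradiction $m\geq 3n-2$.
\end{proof}

We show that every low vertex $x$ lies in $L_1(u)\cup L_2(u)$ for some rich vertex $u$.
If $x$ is of type 1, then its out-neighbors form a $2$-cycle without a low vertex.
By Claim \ref{claim3}, one of them is a rich vertex $u$, and $x\in L_1(u)$.
If $x$ is of type 2, then $N^-(x)$ is cyclic and, by (\ref{e2}), contains no low vertex.
By Claim \ref{claim3}, it contains a rich vertex $u$, and $x\in L_2(u)$.

Give every vertex a charge equal to its out-degree,
and let every low vertex take one unit from one such rich vertex.
Afterwards, every low vertex has charge $3$,
every rich vertex $u$ has charge at least $|K(u)|\geq 3$,
and every other vertex still has its out-degree, which is at least $3$.
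This gives $m\geq 3n$, and this contradiction proves the theorem.
\end{proof}

We turn to undirected graphs.
For disjoint sets $Y$ and $Z$ of vertices of a graph $G$,
let $m(Y)$ be the number of edges of $G[Y]$,
and let $m(Y,Z)$ be the number of edges between $Y$ and $Z$.
A {\it partial separation} of $G$ is a triple $(A,S,B)$ of disjoint vertex sets
with no edge between $A$ and $B$.
The vertices outside of $A\cup S\cup B$ are {\it free}.
A {\it completion} of $(A,S,B)$ is a partial separation $(A',S',B')$ without free vertices
such that $A\subseteq A'$, $S\subseteq S'$, and $B\subseteq B'$.
For a free vertex $v$, let
$$w(v)=|N_G(v)\cap S|+\min\{ 1,|N_G(v)\cap A|\}+\min\{ 1,|N_G(v)\cap B|\}.$$
Given a constant $c$, the {\it potential} of a set $Y$ of free vertices is
$$\rho(Y)=c|Y|-m(Y)-\sum_{v\in Y}w(v).$$
For any two sets $Y$ and $Z$ of free vertices, we have
\begin{eqnarray}\label{e4}
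\rho(Y\cup Z)=\rho(Y)+\rho(Z)-\rho(Y\cap Z)-m(Y\setminus Z,Z\setminus Y).
\end{eqnarray}

\begin{lemma}\label{lemma1}
Let $(A,S,B)$ be a partial separation of a graph $G$
such that $\rho(Y)>-1$ for every set $Y$ of free vertices.
\begin{enumerate}[(i)]
\item If $c=\frac{8}{3}$ and $G[S]$ is a forest,
then there is a completion $(A',S',B')$ such that $G[S']$ is a forest.
\item If $c=3$ and $G[S]$ is a pseudoforest,
then there is a completion $(A',S',B')$ such that $G[S']$ is a pseudoforest.
\end{enumerate}
\end{lemma}
Part (i) fails for every $c>\frac{8}{3}$.
To see this, delete an edge $ab$ from $K_5$ and consider $(\{ a\},\emptyset,\{ b\})$.

\begin{proof}[Proof of Lemma~\ref{lemma1}]
(i) Call a completion {\it good} if its middle set induces a forest.
Among all counterexamples, choose one whose set $X$ of free vertices is as small as possible.
Note that all potentials are integer multiples of $\frac{1}{3}$.

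\begin{claim}\label{claim4}
$\rho(Y)\geq \frac{1}{3}$ for every non-empty proper subset $Y$ of $X$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim4}]
Suppose that $\rho(Y)\leq 0$.
By minimality, $(A,S,B)$ has a good completion in $G-(X\setminus Y)$.
Regard it as a partial separation of $G$ with free set $X\setminus Y$ and potential $\rho'$.
The weight $w(v)$ of a vertex $v$ in $X\setminus Y$ has grown by at most $|N_G(v)\cap Y|$.
Hence, every $Z\subseteq X\setminus Y$ satisfies
$$\rho'(Z)\geq \rho(Z)-m(Y,Z)=\rho(Y\cup Z)-\rho(Y)>-1.$$
Using minimality once more, we obtain a good completion in $G$, which is a contradiction.
\end{proof}

Let $T$ be the set of vertices in $X$ that have a neighbor in $A$.
The completion $(A,S\cup T,B\cup (X\setminus T))$ is not good,
so $G[S\cup T]$ contains a cycle $C$.
Since $G[S]$ is a forest, $C$ intersects $T$.

\begin{claim}\label{claim5}
The cycle $C$ lies in $T$.
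Every vertex $v$ of $C$ belongs to a set $Y_v\subseteq X$ with $\rho(Y_v)\leq \frac{2}{3}$
that contains neither of the two neighbors of $v$ on $C$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim5}]
Let $v\in V(C)\cap T$.
We first find a set $Y_v\subseteq X$ containing $v$ such that
\begin{eqnarray}\label{e5}
\rho(Y_v)\leq \frac{2}{3}-|N_G(v)\cap S|-|N_G(v)\cap T\cap Y_v|.
\end{eqnarray}
If $v$ has a neighbor in $B$, then $Y_v=\{ v\}$ satisfies (\ref{e5}).
Otherwise, we move $v$ into $A$.
The partial separation $(A\cup \{ v\},S,B)$ has no good completion.
By minimality, its potential $\rho'$ satisfies $\rho'(Z)\leq -1$
for some $Z\subseteq X\setminus \{ v\}$.
The move only changed the weights of those neighbors of $v$ that are not in $T$,
that is, $\rho'(Z)=\rho(Z)-|(N_G(v)\cap Z)\setminus T|$.
For $Y_v=Z\cup \{ v\}$, we obtain
\begin{eqnarray*}
\rho(Y_v) & = & \rho(Z)+\frac{8}{3}-|N_G(v)\cap Z|-1-|N_G(v)\cap S|\\
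& = & \rho'(Z)+\frac{5}{3}-|N_G(v)\cap S|-|N_G(v)\cap T\cap Z|,
\end{eqnarray*}
which implies (\ref{e5}).

If both neighbors of $v$ on $C$ lie in $S\cup Y_v$,
then (\ref{e5}) gives $\rho(Y_v)\leq -\frac{4}{3}$, contrary to the hypothesis.
So one of them lies in $T\setminus Y_v$, and $Y_v$ is a proper subset of $X$.
Now, Claim \ref{claim4} and (\ref{e5}) show that neither of them lies in $S\cup Y_v$.
In particular, both lie in $T$, and the claim follows by going around $C$.
\end{proof}

Let $C:v_1v_2\ldots v_\ell v_1$, with indices modulo $\ell$, and write $Y_i$ for $Y_{v_i}$.
Each $Y_i$ is a proper subset of $X$.
By Claim \ref{claim4}, all its subsets have non-negative potential.
Let $Y=Y_1\cup Y_2$ and $t=m(Y_1\setminus Y_2,Y_2\setminus Y_1)$.
The edge $v_1v_2$ shows that $t\geq 1$, and (\ref{e4}) gives
$$\rho(Y)\leq \frac{4}{3}-t.$$
If $Y=X$, then $v_3\in Y_1\setminus Y_2$ and $v_\ell\in Y_2\setminus Y_1$.
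The three distinct edges $v_\ell v_1$, $v_1v_2$, and $v_2v_3$ then show that $t\geq 3$,
and so $\rho(Y)<-1$, which is a contradiction.
Hence, $Y\neq X$, and Claim \ref{claim4} implies $t=1$ and $\rho(Y)=\frac{1}{3}$.
Since $t=1$ and $v_3\not\in Y_2$, we have $v_3\not\in Y$.
Thus, $v_2v_3$ is an edge between $Y\setminus Y_3$ and $Y_3\setminus Y$,
and (\ref{e4}) gives
$$\rho(Y\cup Y_3)\leq \frac{1}{3}+\frac{2}{3}-m(Y\setminus Y_3,Y_3\setminus Y)\leq 0.$$
By Claim \ref{claim4}, we have $Y\cup Y_3=X$.
But then $v_4\in Y\setminus Y_3$,
and $v_3v_4$ is a second edge between $Y\setminus Y_3$ and $Y_3\setminus Y$.
It follows that $\rho(X)\leq -1$, and this contradiction proves (i).

\medskip

\noindent (ii) Let $X$ be the set of free vertices.
We use the following consequence of Hall's Theorem, cf.~Hakimi \cite{ha}:
Given integers $g(v)$, a graph has an orientation
in which every vertex $v$ has in-degree at most $g(v)$
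if and only if $m(Y)\leq \sum_{v\in Y}g(v)$ for every vertex set $Y$.
As $\rho$ is now integral, it is non-negative.
Hence, $G[X]$ has an orientation in which every vertex $v$ has in-degree at most $3-w(v)$.
The {\it inputs} of a vertex $v$ in $X$ are
its in-neighbors in this orientation,
its neighbors in $S$,
one of its neighbors in $A$ if there is any, and
one of its neighbors in $B$ if there is any.
So $v$ has at most three inputs.

Give the vertices in $A$, $S$, and $B$ the fixed values $1$, $0$, and $-1$, respectively.
For an assignment $\varphi:X\to \{ -1,0,1\}$ of values to the free vertices,
define a new assignment $\Phi(\varphi)$ by
$$\Phi(\varphi)(v)=
\begin{cases}
-1, & \mbox{if no input of $v$ has value $1$,}\\
0, & \mbox{if $v$ has an input of value $1$ and an input of value $-1$,}\\
1, & \mbox{if $v$ has an input of value $1$ and no input of value $-1$.}
\end{cases}$$
Increasing the values of inputs never decreases the resulting value, that is, $\Phi$ is monotone.
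Starting from the constant assignment $-1$ and iterating $\Phi$,
we therefore reach a fixed point;
this is the finite case of the Knaster--Tarski Theorem \cite{ta}.
Let $A'$, $S'$, and $B'$ be the sets of vertices of $G$
whose values at this fixed point are $1$, $0$, and $-1$, respectively.

No vertex in $A'\cap X$ has an input in $B'$,
and no vertex in $B'\cap X$ has an input in $A'$.
By the definition of the inputs, there is no edge between $A'$ and $B'$.
Every vertex in $S'\cap X$ has inputs in $A'$ and in $B'$,
and hence at most one input in $S'$.
A graph is a pseudoforest exactly if it has an orientation with all in-degrees at most $1$.
Take such an orientation of $G[S]$,
keep the orientation of $G[S'\cap X]$,
and direct all edges between $S$ and $S'\cap X$ towards $X$.
This yields such an orientation of $G[S']$, which proves (ii).
\end{proof}

It remains to find a partial separation
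that has vertices on both sides and to which Lemma \ref{lemma1} applies.

\begin{proof}[Proof of Theorems~\ref{theorem2} and \ref{theorem3}]
For Theorem \ref{theorem2}, let $c=\frac{8}{3}$ and call a vertex set {\it sparse} if it induces a forest.
For Theorem \ref{theorem3}, let $c=3$ and call a vertex set {\it sparse} if it induces a pseudoforest.
In both cases, $2-c\geq -1$, and $G$ has fewer than $c(n-3)+3$ edges.
For a set $H$ of vertices, let $\sigma(H)=c|H|-m(H)$.
Note that $\sigma(V(G))>3c-3$.

Suppose that $G$ has no sparse cutset.
Either $G$ is complete,
or the neighborhood of some vertex is a cutset and hence contains an edge.
So $G$ contains a triangle, whose value under $\sigma$ is $3c-3$.
Among all sets of at least three vertices, choose $H$ such that $\sigma(H)$ is minimum
and, subject to this, $|H|$ is maximum.
Since $\sigma(H)\leq 3c-3$, the set $X=V(G)\setminus H$ is not empty.
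For $Y\subseteq X$, let
$$\tau(Y)=\sigma(H\cup Y)-\sigma(H)=c|Y|-m(Y)-m(Y,H).$$
By the choice of $H$, we have $\tau(Y)>0$ whenever $Y$ is non-empty.
Let $Y_0$ be an inclusion-minimal non-empty subset of $X$ with $\tau(Y_0)\leq c-2$,
and let $Y_0=X$ if there is no such subset.
In either case,
\begin{eqnarray}\label{e6}
\tau(Y)>c-2\quad\mbox{\it for every non-empty proper subset $Y$ of $Y_0$.}
\end{eqnarray}

\begin{claim}\label{claim6}
$G[H\cup Y_0]$ has a partial separation $(A,S,B)$ without free vertices
such that $A$ and $B$ are non-empty and $S$ is sparse.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim6}]
If there is no edge between $Y_0$ and $H$, then take $(Y_0,\emptyset,H)$.
Otherwise, let $x$ in $Y_0$ have a neighbor in $H$,
and let $Z_0=Y_0\setminus \{ x\}$.
Since $\tau(\{ x\})>0$ and $c\leq 3$,
the vertex $x$ has at most two neighbors in $H$.

First, assume that $x$ has two neighbors $h$ and $h'$ in $H$.
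For the partial separation $(\{ x\},\{ h,h'\},H\setminus \{ h,h'\})$ of $G[H\cup Y_0]$
and every $Z\subseteq Z_0$, we have
$$\rho(Z)\geq c|Z|-m(Z)-m(Z,H\cup \{ x\})=\tau(Z\cup \{ x\})-(c-2)>2-c\geq -1.$$
Since $|H|\geq 3$, Lemma \ref{lemma1} yields the claim.

Now, assume that $x$ has exactly one neighbor $h$ in $H$.
If there is no edge between $Z_0$ and $H$, then take $(Y_0,\{ h\},H\setminus \{ h\})$.
Otherwise, choose a vertex $h'$ in $H$ with a neighbor in $Z_0$,
taking $h'=h$ if possible.
Let $G'$ arise from $G[Y_0\cup \{ h'\}]$ by adding the edge $xh'$, if it is missing,
as well as a new vertex $b$ that is adjacent to $h'$
and to all vertices in $Z_0$ that have a neighbor in $H\setminus \{ h,h'\}$.
Consider the partial separation $(\{ x\},\emptyset,\{ b\})$ of $G'$.
Its free set is $Z_0\cup \{ h'\}$, and $w(h')=2$.
For $Z\subseteq Z_0$, let $k(Z)$ be the number of neighbors of $h'$ in $Z$.
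The edges at $h'$ do not contribute to the weights of the vertices in $Z$, and so
\begin{eqnarray*}
\rho(Z) & \geq & \tau(Z\cup \{ x\})-(c-1)+k(Z)\mbox{ and}\\
\rho(Z\cup \{ h'\}) & = & \rho(Z)+(c-2)-k(Z)\,\,\geq\,\, \tau(Z\cup \{ x\})-1\,\,>\,\,-1.
\end{eqnarray*}
If $Z\neq Z_0$, then (\ref{e6}) gives $\rho(Z)>-1$.
If $Z=Z_0$, then $k(Z)\geq 1$ gives $\rho(Z)>2-c\geq -1$.
Hence, Lemma \ref{lemma1} yields a completion $(A',S',B')$ in $G'$ with $S'$ sparse.
As $h'$ is adjacent to both $x$ and $b$, it lies in $S'$.
Let
$$A=A',\quad S=S'\cup \{ h\},\quad\mbox{and}\quad
B=(B'\setminus \{ b\})\cup (H\setminus \{ h,h'\}).$$
By construction, $A$ and $B$ are non-empty, and $G$ has no edge between them.
If $h\neq h'$, then $h$ has no neighbor in $Z_0$,
so its only possible neighbor in $S'$ is $h'$.
Therefore, $S$ is sparse.
\end{proof}

Regard the triple from Claim \ref{claim6} as a partial separation of $G$
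with free set $X\setminus Y_0$.
If this set is not empty, then $\tau(Y_0)\leq c-2$,
and every $Z\subseteq X\setminus Y_0$ satisfies
$$\rho(Z)\geq c|Z|-m(Z)-m(Z,H\cup Y_0)=\tau(Y_0\cup Z)-\tau(Y_0)>2-c\geq -1.$$
By Lemma \ref{lemma1}, there is a completion whose middle set is sparse.
Since $A$ and $B$ are non-empty, this set is a cutset of $G$.
This contradiction proves both theorems.
\end{proof}

\end{document}
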